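# Temporal fluctuations provably witness interactions in a disordered lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

**After a quench, local densities in an Anderson insulator oscillate forever, while in a many-body localized (MBL) system they are expected to come to rest. Goihl et al. proposed this contrast as an experimental witness, on the basis of simulations and phenomenology. We prove that their witness works for the infinite microscopic chain, at every disorder strength and without assuming MBL. As the interaction $U$ tends to zero and the observation time $T$ to infinity, the signal vanishes if and only if $|U|T\to\infty$. No upper limit on $T$ is needed, so the long-time signal is discontinuous at $U=0$. The reason is a sum rule valid for every initial state: in this limit, the squared rates of change of the densities in a region of any size add up to at most 4 on time average. Without interactions the same sum is extensive. For arbitrary $U$, we further show that MBL implies exact equilibration for almost every small perturbation of the couplings.**

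## 1 Introduction

Memory of an initial density pattern shows that particles are localized, but it does not reveal whether they interact. Goihl, Friesdorf, Werner, Brown and Eisert [1] collected optical-lattice measurements intended to settle this second question. One of them is the time-averaged rate of change of a local density. In their simulations it saturates for the Anderson insulator and keeps decreasing for the interacting chain.

The physical picture is well developed. Ziraldo, Silva and Santoro [2] analysed the persistent fluctuations of the free system. Serbyn, Papić and Abanin [3] obtained a power-law decay of fluctuations within the $l$-bit model, and related effects appear in spin revivals [4]. Closest to our setting, De Tomasi, Pollmann and Heyl [5] studied weak interactions by discarding all terms that change the occupations of Anderson orbitals. For the interacting case, these works rely on numerics, an assumed $l$-bit structure or an uncontrolled truncation.

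Rigorous results have addressed other questions. Imbrie [6] and Borgnia et al. [7] construct $l$-bits under an assumption on level statistics, which Ref. [7] removes for chains with very weak links. Suppressed transport is proved in Ref. [8], and Ref. [9] compares weakly interacting with free dynamics locally. These results establish properties that an Anderson insulator shares. General equilibration theorems [10] concern finite systems and involve their energy gaps and size-dependent times. Recent bounds for all time windows [11] take an autocorrelation function as input and assume a maximally mixed bath.

In this work, we prove the distinction for the Hamiltonian, initial state and equilibration measure of Ref. [1]. To our knowledge, this is the first such proof in the thermodynamic limit. The main difficulty is that perturbation theory does not determine the state at very late times. We avoid it by showing that *no* state can sustain many oscillations at once. An oscillation requires uncertain orbital occupations, and through the interaction this uncertainty dephases the other oscillations.

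## 2 The disordered lattice system

We consider spinless fermions on $\mathbb Z$ with

$$
H=\sum_j\big(f_j^\dagger f_{j+1}+\text{h.c.}\big)+\sum_j w_jn_j+UV,\qquad V=\sum_jn_jn_{j+1}. \tag{1}
$$

The $w_j$ are independent and have a common bounded density supported in $[-I,I]$. This includes the uniform distribution for every $I>0$. The disorder average is denoted by $\mathbb E$.

Let $\mathcal A$ be the norm closure of the local operators. By Lieb-Robinson bounds [12], Eq. (1) defines a Heisenberg evolution $\tau_t^U$ on $\mathcal A$. On local operators its generator is $\mathcal L_U=i[H,\cdot]=\mathcal L_0+U\mathcal L_V$. For an initial state $\rho$ we write $\langle O\rangle(t)=\rho(\tau_t^UO)$. The alternating state $|\cdots0,1,0,1\cdots\rangle$ is called the Néel state.

## 3 Measurements

The first quantity is Measure 3 of Ref. [1].

**Measure A (Rate of change of a density).**
$$
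g_{\rm Eq}(T)=\frac1T\int_0^T\big|\partial_t\langle n_0\rangle(t)\big|\,dt .
$$

We supplement it with a quantity that involves a whole region.

**Measure B (Total fluctuation).** For a local operator $O$ with translates $O_x$ and a finite set $\Lambda\subset\mathbb Z$,
$$
G_\Lambda(O,T)=\sum_{x\in\Lambda}\frac1T\int_0^T\big|\partial_t\langle O_x\rangle(t)\big|^2\,dt .
$$

For $O=n_0$, both follow from in-situ images taken in a fixed disorder realization. Alternatively, $\partial_t\langle n_x\rangle$ is a difference of two bond currents, which can be read out with super-lattices [13].

## 4 Phenomenology at weak interactions

Let $(hu)(j)=u(j+1)+u(j-1)+w_ju(j)$. Almost surely, $h$ has simple eigenvalues $E_\alpha$ and an orthonormal basis of real localized eigenfunctions $\varphi_\alpha$. Set $c_\alpha=\sum_j\varphi_\alpha(j)f_j$ and $N_\alpha=c_\alpha^\dagger c_\alpha$, and define

$$
W_{\alpha\beta}(j)=\varphi_\alpha(j)\varphi_\beta(j+1)-\varphi_\alpha(j+1)\varphi_\beta(j),\qquad J_{\alpha\beta}=\sum_jW_{\alpha\beta}(j)^2 .
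$$

Lagrange's identity gives $J_{\alpha\beta}\le1$. The effective Hamiltonian of Ref. [5] is

$$
\sum_\alpha E_\alpha N_\alpha+U\sum_{\alpha<\beta}J_{\alpha\beta}N_\alpha N_\beta .
$$

Its parameters are all determined by the same potential, so they cannot be treated as independent random variables. Nevertheless, they obey no linear relation.

**Lemma 1 (Absence of resonances).** *Almost surely, the numbers $E_\alpha$ and $J_{\alpha\beta}$, $\alpha<\beta$, are jointly linearly independent over $\mathbb Q$.*

The effective description also becomes exact on the time scale $1/|U|$.

**Lemma 2 (Effective dynamics).** *Let $Y_\alpha=\sum_{\beta\ne\alpha}J_{\alpha\beta}N_\beta$. Almost surely, for all $\alpha$ and all $\theta>0$,*
$$
\lim_{U\to0}\ \sup_{0\le t\le\theta/|U|}\big\|\tau_t^Uc_\alpha-e^{-it(E_\alpha+UY_\alpha)}c_\alpha\big\|=0 .
$$

The proofs are in Appendices A and B. Convergence in operator norm is essential, because it lets us apply Lemma 2 to the unknown state reached at a late time.

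## 5 Provable witnesses

Throughout, a limit with $U\to0$ and $|U|T\to\infty$ places no other restriction on $T$.

### 5.1 A sum rule for fluctuations

**Theorem 1.** *For each local $O$ there is a constant $C_O$, depending only on $O$ and $I$, such that almost surely, for every finite $\Lambda$,*
$$
\limsup_{U\to0,\ |U|T\to\infty}\ \sup_\rho\,G_\Lambda(O,T)\le C_O .
$$
*The supremum runs over all states. For $O=n_0$ one can take $C_O=4$.*

*Proof.* **Reduction to one window.** Put $\Sigma(U,T)=\sup_\rho G_\Lambda(O,T)$ and $T_0=\theta/|U|$. Cover $[0,T]$ by $\lceil T/T_0\rceil$ windows of length $T_0$. Each window starts in some state, so
$$
\Sigma(U,T)\le(1+T_0/T)\,\Sigma(U,T_0). \tag{2}
$$

**Reduction to finitely many orbitals.** Write $O$ as a combination of products of at most $r$ operators $f_j,f_j^\dagger$, with coefficients whose moduli sum to $b$. For a finite set $S$ of orbitals, obtain $O_x^S$ from $O_x$ by replacing each $f_j$ with $f_j^S=\sum_{\alpha\in S}\varphi_\alpha(j)c_\alpha$. Let $B_x=\mathcal L_0O_x^S$.

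Since $h$ is bounded, $B_x\to\mathcal L_0O_x$ in norm as $S$ grows. Given $\varepsilon>0$, fix $S$ with
$$
\sum_{x\in\Lambda}\|B_x-\mathcal L_0O_x\|^2\le\varepsilon^2 .
$$

The $c_\alpha$ with $\alpha\in S$ generate a matrix algebra $\mathcal A_S$, with occupation basis $|m\rangle$, $m\in\{0,1\}^S$. In this basis $B_x$ has zero diagonal. We claim that
$$
\sum_{x\in\mathbb Z}|\langle m|B_x|m'\rangle|^2\le C_O\qquad(m\ne m'). \tag{3}
$$
Choose $\alpha$ with $m_\alpha\ne m'_\alpha$. The operator $O_x^S$ changes at most $r$ occupations, and $\|h\|\le I+2$. Hence
$$
|\langle m|B_x|m'\rangle|\le r(I+2)\,|\langle m|O_x^S|m'\rangle|\le r(I+2)\,\|[N_\alpha,O_x^S]\| .
$$
Since $[N_\alpha,f_j^S]=-\varphi_\alpha(j)c_\alpha$, the sequence $x\mapsto\|[N_\alpha,O_x^S]\|$ has $\ell^2$-norm at most $rb$. This proves (3) with $C_O=r^4(I+2)^2b^2$.

For $O=n_0$, a nonzero matrix element has modulus
$$
|(E_\alpha-E_\beta)\varphi_\alpha(x)\varphi_\beta(x)|=|W_{\alpha\beta}(x)-W_{\alpha\beta}(x-1)| .
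$$
The sum in (3) is then at most $4J_{\alpha\beta}\le4$.

**Conditioning on the other orbitals.** The $N_\gamma$ with $\gamma\notin S$ commute with each other and with $\mathcal A_S$. Together with $\mathcal A_S$ they generate the continuous $\mathcal A_S$-valued functions of their joint eigenvalue $z\in\{0,1\}^{S^c}$. On this algebra every state has the form $\int\mu(dz)\operatorname{Tr}(\rho^z\,\cdot)$, with a probability measure $\mu$ and density matrices $\rho^z$.

Apply Lemma 2 to each factor in $B_x$. As $U\to0$, uniformly for $t\le T_0$, the operator $\tau_t^UB_x$ is approximated in norm by the function $z\mapsto e^{itK_z}B_xe^{-itK_z}$. Here $K_z$ is diagonal, with entries
$$
K_z(m)=\sum_{\alpha\in S}\Big(E_\alpha+U\sum_{\gamma\notin S}J_{\alpha\gamma}z_\gamma\Big)m_\alpha+U\sum_{\alpha<\beta\in S}J_{\alpha\beta}m_\alpha m_\beta .
$$

**Separation of gaps.** Compare the gaps $K_z(m)-K_z(m')$ and $K_z(l)-K_z(l')$ for two different ordered pairs with $m\ne m'$ and $l\ne l'$.

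- If $m-m'\ne l-l'$, their difference is a nontrivial integer combination of the $E_\alpha$, up to an error of order $|U|$ that is uniform in $z$.
- If $m-m'=l-l'=d$, the first sum in $K_z$ cancels. There are orbitals $\alpha,\beta$ with $d_\alpha\ne0$, $d_\beta=0$ and $m_\beta\ne l_\beta$. The difference is $U$ times an integer combination of couplings, in which $J_{\alpha\beta}$ has coefficient $d_\alpha(m_\beta-l_\beta)\ne0$.

By Lemma 1 there is $\kappa>0$ such that, for small $|U|$ and all $z$, these gaps are at least $\kappa|U|$ apart.

**Time average.** We now use the elementary estimate underlying Ref. [10]. If $M$ frequencies $\Omega_p$ are $\kappa|U|$ apart, then
$$
\frac1{T_0}\int_0^{T_0}\Big|\sum_pa_pe^{i\Omega_pt}\Big|^2dt\le\Big(1+\frac{2M}{\kappa\theta}\Big)\sum_p|a_p|^2 .
$$
Apply this with $a_{mm'}=\rho^z_{m'm}\langle m|B_x|m'\rangle$ and sum over $x$. Equation (3) and $\operatorname{Tr}(\rho^z)^2\le1$ bound $\sum_x\sum_p|a_p|^2$ by $C_O$. Jensen's inequality preserves the bound when we integrate over $z$. Finally, $\|\mathcal L_UO_x-\mathcal L_0O_x\|\to0$, so the triangle inequality gives
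$$
\limsup_{U\to0}\Sigma(U,\theta/|U|)^{1/2}\le\varepsilon+\Big[C_O\Big(1+\frac{2\cdot4^{|S|}}{\kappa\theta}\Big)\Big]^{1/2}.
$$
Insert this into (2), let $\theta\to\infty$, and then let $\varepsilon\to0$. ∎

The constant for the density cannot be replaced by zero, since a single particle keeps oscillating for every $U$. The content of the theorem is that the bound does not grow with $\Lambda$.

### 5.2 Detecting arbitrarily weak interactions

A periodic initial state distributes its fluctuations evenly over the unit cells, on disorder average. A bounded total then leaves nothing for any one site.

**Theorem 2.** *Start the infinite chain in the Néel state. There is $g_*>0$, depending only on the disorder distribution, such that the following hold along any sequence with $U\to0$ and $T\to\infty$.*

1. *If $|U|T\to0$, then $\mathbb E\,g_{\rm Eq}(T)\to g_*$. This includes $U=0$.*
2. *$\mathbb E\,g_{\rm Eq}(T)\to0$ if and only if $|U|T\to\infty$.*

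*In particular,*
$$
\lim_{U\to0,\,U\ne0}\ \limsup_{T\to\infty}\mathbb E\,g_{\rm Eq}(T)=0<g_*=\lim_{T\to\infty}\mathbb E\,g_{\rm Eq}(T)\big|_{U=0}.
$$

*Proof.* Let $\Lambda$ consist of $\ell$ even sites. Translation invariance gives $\mathbb EG_\Lambda=\ell\,\mathbb EG_{\{0\}}$. These quantities have deterministic bounds for $|U|\le1$. Theorem 1 and the reverse Fatou lemma therefore give $\limsup\mathbb EG_{\{0\}}\le C_O/\ell$. As $\ell$ is arbitrary,
$$
\mathbb E\,G_{\{0\}}(O,T)\to0\qquad(U\to0,\ |U|T\to\infty) \tag{4}
$$
for every local $O$. Since $g_{\rm Eq}^2\le G_{\{0\}}(n_0,T)$, this proves the "if" part of statement 2.

At $U=0$, approximating $\mathcal L_0n_0$ by finitely many orbitals shows that $\partial_t\langle n_0\rangle$ is a uniform limit of trigonometric polynomials. It is thus almost periodic. It is not identically zero, because in the Néel state
$$
|\rho(\mathcal L_U^2n_x)|=4\qquad\text{for all }x,\ w,\ U. \tag{5}
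$$
Its modulus therefore has a strictly positive long-time mean. Let $g_*$ be the disorder average of that mean.

If $|U|T\to0$, Lemma 2 gives $\sup_{t\le T}\|\tau_t^UB-\tau_t^0B\|\to0$ for $B=c_\alpha$, and hence for every $B\in\mathcal A$. Take $B=\mathcal L_0n_0=\mathcal L_Un_0$. Dominated convergence proves statement 1.

By statement 1, there is $\theta_0>0$ such that $\mathbb Eg_{\rm Eq}(T)\ge g_*/2$ whenever $T$ is large and $|U|T\le\theta_0$. Suppose that $|U|T\le M$ along a subsequence, and set $T_1=\min(T,\theta_0/|U|)$. From $g_{\rm Eq}(T)\ge(T_1/T)g_{\rm Eq}(T_1)$ we eventually get $\mathbb Eg_{\rm Eq}(T)\ge\min(1,\theta_0/M)\,g_*/2$. This proves the "only if" part. ∎

By Lemma 2, each $N_\alpha$ is asymptotically conserved up to any fixed multiple of $1/|U|$. The signal thus drops while the particles are still localized, and it remains small whatever happens to localization later.

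Measure B gives a test for a single sample. At $U=0$, the ergodic theorem and the positivity just proved show that $\lim_TG_\Lambda(n_0,T)$ almost surely grows linearly with the length of the interval $\Lambda$. It eventually exceeds the threshold 4 of Theorem 1 by any factor.

### 5.3 Correlation measures and finite chains

Reference [1] also considers phase correlations and density-density correlations. With a fixed cutoff $R\ge1$, its two measures read
$$
y_{\rm Phase}=\sum_{|k|\le R}k^2|\langle f_0^\dagger f_k\rangle|,\qquad
y_{\rm Corr}=\sum_{|k|\le R}k^2|\langle n_0n_k\rangle-\langle n_0\rangle\langle n_k\rangle| .
$$

**Corollary 1.** *For the Néel state and either choice of $y$, the quantity $\mathbb E\,T^{-1}\int_0^T|\partial_ty|\,dt$ tends to zero as $U\to0$ and $|U|T\to\infty$. At $U=0$, its lower limit as $T\to\infty$ is positive.*

*Proof.* Each $y$ is a Lipschitz function of finitely many local expectation values, so (4) applies. At $U=0$ it is almost periodic and vanishes at $t=0$. It is not constant, since $|\langle f_0^\dagger f_1\rangle|=t+O(t^2)$ and, by Wick's theorem, the $k=1$ term of $y_{\rm Corr}$ is the square of this number. A nonconstant almost periodic function varies by a fixed amount in every sufficiently long interval. Fatou's lemma completes the proof. ∎

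In Ref. [1], the size of the phase correlations did not separate the two systems. Corollary 1 shows that their temporal fluctuations do.

**Corollary 2.** *For open chains of $L$ sites, as $U\to0$, $|U|T\to\infty$ and $|U|L\to\infty$,*
$$
\mathbb E\,\sup_\rho\frac1L\,G_{\{1,\dots,L\}}(n_0,T)\to0 .
$$

*Proof.* Fix a block length $\ell$. By Theorem 1 and the reverse Fatou lemma, there is $\theta$ such that $\mathbb E\Sigma(U,\theta/|U|)\le5$ for a block of the infinite chain and all small $|U|$.

For $t\le\theta/|U|$, Lieb-Robinson bounds show that the finite and infinite evolutions of $\mathcal L_0n_x$ differ by $o(1)$ in norm, except when $x$ is within $O(\theta/|U|)$ of an end. These sites form a vanishing fraction of the chain. Divide the rest into blocks and apply (2) to the finite chain. The upper limit is at most $5/\ell$, and $\ell$ is arbitrary. ∎

### 5.4 Dephasing at arbitrary interaction strength

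Beyond weak coupling we prove a conditional statement: generically, MBL forces equilibration. We say that a Hamiltonian *has $l$-bits* if there is an automorphism $\Phi$ of $\mathcal A$ such that every $\tilde n_j=\Phi(n_j)$ conserves particle number and is constant in time. We assume no decay rate and nothing about the couplings between $l$-bits.

For a finite set $S$ of sites, let $P_m$ be the joint spectral projections of the $\tilde n_j$ with $j\in S$, and put $\Pi_SB=\sum_mP_mBP_m$. If $\Phi^{-1}(B)$ is local, then $\Pi_SB$ is eventually independent of $S$ and is a polynomial in the $\tilde n_j$. By density, $\Pi B=\lim_S\Pi_SB$ exists for all $B\in\mathcal A$, and $\Pi\circ\tau_t=\Pi$. The state $\rho\circ\Pi$ is the diagonal ensemble.

Fix any $U$ and any bounded potential. Let $Z_1,Z_2,\dots$ be a normalized real basis of the local, self-adjoint, number-conserving operators, and consider
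$$
H_\xi=H+\sum_n\epsilon_n\xi_nZ_n .
$$
The $\xi_n$ are independent and uniform on $[-1,1]$. The $\epsilon_n>0$ are summable and may be arbitrarily small. Let $\mathcal E$ be the event that $H_\xi$ has $l$-bits. The Jankov-von Neumann selection theorem allows a measurable choice of $\Phi$ on $\mathcal E$.

**Theorem 3.** *For the Néel state $\rho$ evolving under $H_\xi$, and every local $O$,*
$$
\lim_{t\to\infty}\mathbb E_\xi\big[1_{\mathcal E}\,|\langle O\rangle(t)-\rho(\Pi O)|^2\big]=0,\qquad
\lim_{T\to\infty}\mathbb E_\xi\big[1_{\mathcal E}\,g_{\rm Eq}(T)\big]=0 .
$$

The proof is in Appendix C. Whether $\mathcal E$ has positive probability is the question of the stability of MBL, which we do not address.

## 6 Conclusions and outlook

We have shown that the equilibration witness of Ref. [1] separates the Anderson insulator from the weakly interacting chain. The separation requires no localization hypothesis, sets in on the time scale $1/|U|$, and persists for all later observation times. It follows from a sum rule that covers every initial state and every local observable.

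The results have three limitations. First, Theorems 1 and 2 give no rate of convergence, so they do not specify how small $U$ must be for a prescribed contrast. Second, exact decay at a fixed interaction, such as the value $U=2$ simulated in Ref. [1], is obtained only under the hypotheses of Theorem 3. Third, we make no claim about the growth of $y_{\rm Corr}$ without a cutoff. A quantitative version of Lemma 1 would be the main step towards explicit rates, and an analogue in higher dimensions would be useful precisely because Theorem 1 does not need MBL to be stable.

## A Absence of resonances

We use two published facts.

**Localization** [14, 15]. Almost surely, $h$ has simple pure point spectrum. There are $\kappa_0>0$ and centres $j_\alpha$, of which $O(R)$ lie in $[-R,R]$, such that for every $\epsilon>0$
$$
|\varphi_\alpha(j)|\le C_\epsilon(w)\,e^{\epsilon|j_\alpha|-\kappa_0|j-j_\alpha|}.
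$$
In particular, for all $s>0$ and all $k,\alpha$,
$$
\sum_\beta|\varphi_\beta(k)|^s<\infty,\qquad\sum_\beta J_{\alpha\beta}\|\varphi_\beta\|_1<\infty . \tag{6}
$$

**Spectral averaging** [16]. Fix all potentials except $w_k=\lambda$, and write $h_\lambda$ for the operator. A given Lebesgue null set has zero weight in the spectral measure of the site vector $e_k$ for almost every $\lambda$.

It follows that almost surely no eigenfunction has a zero. Indeed, $\varphi_\alpha(k)=0$ forces $\varphi_\alpha(k\pm1)\ne0$ and makes $E_\alpha$ an eigenvalue of the half-line $j>k$. These eigenvalues form a countable set independent of $w_{k-1}$, which spectral averaging at $k-1$ excludes.

To prove Lemma 1, it suffices to fix $n$ and rational numbers $p_a$, $q_{ab}=q_{ba}$, not all zero, and to show that almost surely no $n$ distinct eigenpairs satisfy
$$
F:=\sum_ap_aE_a+\sum_{a<b}q_{ab}J_{ab}=0 .
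$$
The function $F$ is a continuous polynomial on $\mathbb R^n\times(\ell^2)^n$. Its gradient with respect to $\varphi_a$ is
$$
s_a(j)=2\sum_{b\ne a}q_{ab}\big[W_{ab}(j)\varphi_b(j+1)-W_{ab}(j-1)\varphi_b(j-1)\big]. \tag{7}
$$
Studying derivatives with respect to the potential is a familiar route to non-resonance of eigenvalues [17]. Here it must also handle the couplings.

**Step 1: A relation can be differentiated.** We claim that almost surely every tuple with $F=0$ has the following property at every site $k$. There are $\zeta_a^k\in\ell^2$, orthogonal to $\varphi_a$, with
$$
(h-E_a)\zeta_a^k=e_k-\varphi_a(k)\varphi_a,\qquad
\sum_a\varphi_a(k)\big[p_a\varphi_a(k)-\langle s_a,\zeta_a^k\rangle\big]=0 . \tag{8}
$$

Fix $k$ and typical values of the other potentials. Choose one $\lambda_*$ for which localization holds, and put $\psi(E)=(h_{\lambda_*}-E)^{-1}e_k$. Let $\Gamma_K$ be the set of $E$ that are not eigenvalues of $h_{\lambda_*}$ and satisfy $\|(h_{\lambda_*}-E)^{-2}e_k\|\le K$. In terms of the eigenpairs of $h_{\lambda_*}$,
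$$
\|(h_{\lambda_*}-E)^{-2}e_k\|^{2/5}\le\sum_\beta|\varphi_\beta(k)|^{2/5}|E_\beta-E|^{-4/5}.
$$
By (6) the right side is locally integrable, so $\bigcup_K\Gamma_K$ has full Lebesgue measure. The resolvent identity and Cauchy-Schwarz give
$$
\|\psi(E)-\psi(E')\|\le K|E-E'|\qquad(E,E'\in\Gamma_K). \tag{9}
$$
For almost every $\lambda$, no eigenfunction of $h_\lambda$ vanishes at $k$, and by spectral averaging all its eigenvalues lie in $\bigcup_K\Gamma_K$. Call such $\lambda$ regular. The eigenvalue equation reads $(h_{\lambda_*}-E)\varphi=(\lambda_*-\lambda)\varphi(k)e_k$, so we may then take $\varphi=\psi(E)/\|\psi(E)\|$.

Suppose that uncountably many regular $\lambda$ carry a tuple with $F=0$ for which (8) fails. For some $K$, uncountably many of these tuples have all their energies in $\Gamma_K$. An uncountable subset of $\mathbb R^{n+1}$ contains one of its accumulation points. Among these tuples we therefore find $(\lambda^\nu,E_a^\nu)\to(\lambda,E_a)$ with $\lambda^\nu\ne\lambda$. By (9), $\varphi_a^\nu\to\varphi_a$. Moreover,
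$$
(h_\lambda-E_a)(\varphi_a^\nu-\varphi_a)=(E_a^\nu-E_a)\varphi_a^\nu-(\lambda^\nu-\lambda)\varphi_a^\nu(k)e_k . \tag{10}
$$
Taking the scalar product with $\varphi_a$ shows that $(E_a^\nu-E_a)/(\lambda^\nu-\lambda)\to\varphi_a(k)^2$.

By (9), the vectors $(\varphi_a^\nu-\varphi_a)/(\lambda^\nu-\lambda)$ are then bounded. Along a subsequence they converge weakly, and we call the limit $-\varphi_a(k)\zeta_a^k$. Normalization makes it orthogonal to $\varphi_a$, and (10) gives the first equation in (8). The second follows by taking difference quotients of $F=0$.

The limiting tuple thus satisfies (8), a contradiction. Only countably many regular $\lambda$ are therefore exceptional. Since eigenpairs can be enumerated measurably, Fubini's theorem proves the claim.

**Step 2: A recursion with finitely many initial data.** Because $E_a$ is simple,
$$
\zeta_a^{k+1}+\zeta_a^{k-1}+(w_k-E_a)\zeta_a^k=e_k-\varphi_a(k)\varphi_a .
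$$
Indeed, both sides are orthogonal to $\varphi_a$ and have the same image under $h-E_a$. Set $\chi_a(k)=\langle s_a,\zeta_a^k\rangle$ and $\mu_a=\langle s_a,\varphi_a\rangle$. Then
$$
\begin{aligned}
\varphi_a(k+1)&=(E_a-w_k)\varphi_a(k)-\varphi_a(k-1),\\
\chi_a(k+1)&=(E_a-w_k)\chi_a(k)-\chi_a(k-1)+s_a(k)-\mu_a\varphi_a(k),
\end{aligned} \tag{11}
$$
and (8) becomes
$$
\sum_a\big[p_a\varphi_a(k)^2-\varphi_a(k)\chi_a(k)\big]=0\qquad\text{for all }k. \tag{12}
$$
Let $D$ be the list of the $6n$ numbers $E_a,\mu_a,\varphi_a(0),\varphi_a(1),\chi_a(0),\chi_a(1)$. By (7) and (11), the left side of (12) at site $k+1$ is a polynomial with rational coefficients in $D$ and $w_1,\dots,w_k$.

**Step 3: The distant potential can be replaced.** Almost surely the $w_j$ are algebraically independent over $\mathbb Q$. Let $\mathbb F_k=\mathbb Q(w_1,\dots,w_k)$, and let $d_k\le6n$ be the transcendence degree of $\mathbb F_k(D)$ over $\mathbb F_k$. This sequence is nonincreasing, so it is constant from some $k_0\ge1$ on.

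For $k>k_0$, the transcendence degree of $\mathbb F_k(D)$ over $\mathbb F_{k_0}(D)$ is
$$
(k+d_k)-(k_0+d_{k_0})=k-k_0 .
$$
Thus $w_{k_0+1},\dots,w_k$ are algebraically independent over $\mathbb F_{k_0}(D)$, and the polynomials in (12) vanish identically in these variables. Consequently, (12) remains true if we keep $D$, replace every $w_j$ with $j>k_0$ by a constant $v$, and continue the sequences by (11). The continued sequences need not be square summable.

**Step 4: A constant potential gives a contradiction.** For $v<\min_aE_a-2$, define $x_a>1$ by $x_a+x_a^{-1}=E_a-v$. Then
$$
\varphi_a(k)=A_ax_a^k+A_a'x_a^{-k}\qquad(k\ge k_0).
$$
The pair $(\varphi_a(k_0),\varphi_a(k_0+1))$ is nonzero and independent of $v$, so $A_a=0$ for at most one $v$.

For a nonzero integer vector $(m_a)$, the analytic function $\sum_am_a\log x_a(v)$ is not constant. Its derivative $-\sum_am_a[(E_a-v)^2-4]^{-1/2}$ diverges as $v$ increases to $\min\{E_a:m_a\ne0\}-2$. We can therefore choose $v$ so that all $A_a\ne0$ and the $x_a$ are multiplicatively independent.

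For large $k$, the sequence $\chi_a(k)$ is a sum of exponentials with polynomial prefactors. Their bases are $x_a^{\pm1}$ and $x_a^{\pm1}x_b^{\pm2}$ with $b\ne a$. Fix $a\ne b$ and write $x=x_a$, $y=x_b$. In (7), the term $(xy^2)^k$ has coefficient
$$
2q_{ab}A_aA_b^2\,\frac{(y-x)(xy^3-1)}{xy^2}.
$$
By (11), its coefficient in $\chi_a$ is obtained on dividing by
$$
xy^2+\frac1{xy^2}-x-\frac1x=\frac{(y^2-1)(x^2y^2-1)}{xy^2}.
$$
Only $\varphi_a\chi_a$ and $\varphi_b\chi_b$ contribute to the term $(xy)^{2k}$ in (12). Their combined coefficient is
$$
\frac{2q_{ab}A_a^2A_b^2(y-x)}{x^2y^2-1}\left[\frac{xy^3-1}{y^2-1}-\frac{x^3y-1}{x^2-1}\right]
=-\frac{2q_{ab}A_a^2A_b^2\,(x-y)^2(x+y)}{(xy+1)(x^2-1)(y^2-1)} .
$$
Distinct exponentials are linearly independent over the polynomials, so this coefficient vanishes. Hence all $q_{ab}=0$. Then all $s_a$, $\mu_a$ and $\chi_a$ vanish, and the coefficient of $x_a^{2k}$ in (12) gives $p_a=0$. This contradicts the choice of coefficients and proves Lemma 1. ∎

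## B Effective dynamics

The argument is a secular averaging in the spirit of Ref. [18]. Fix a realization for which (6) and Lemma 1 hold.

**Domains.** Let $\mathcal D$ be the completion of the local operators in the norm $\|B\|+\|\mathcal L_0B\|+\|\mathcal L_VB\|$. Since the generators are closed, $\mathcal D$ is a Banach algebra contained in all their domains, and $\mathcal L_U=\mathcal L_0+U\mathcal L_V$ holds on it. The $\mathcal D$-norms of $c_\beta$ and $N_\beta$ are at most a constant times $\|\varphi_\beta\|_1$. By (6), both $Y_\alpha$ and $B(s)=e^{-isY_\alpha}c_\alpha$ lie in $\mathcal D$.

**Resonant terms.** A monomial $M$ in the $c_\beta,c_\beta^\dagger$ satisfies $\mathcal L_0M=i\omega M$ for some frequency $\omega$. Let $\mathcal N_\omega$ be the closed span in $\mathcal A$ of the monomials whose frequency differs from $\omega$. Multiplication on either side by a monomial of frequency $\omega'$ maps $\mathcal N_\omega$ into $\mathcal N_{\omega+\omega'}$.

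We have
$$
\mathcal L_Vc_\alpha=-i\sum_{|j-l|=1}\varphi_\alpha(j)f_l^\dagger f_lf_j .
$$
This is the norm limit, as $S$ grows, of the same expression with $f$ replaced by $f^S$. By Lemma 1, a nonzero term $c_\beta^\dagger c_\gamma c_\delta$ has frequency $-E_\alpha$ only if $\{\gamma,\delta\}=\{\alpha,\beta\}$ with $\beta\neq\alpha$. The two such terms for a given $\beta$ add up to $-iJ_{\alpha\beta}N_\beta c_\alpha$. Therefore
$$
\mathcal L_Vc_\alpha=-iY_\alpha c_\alpha+R_\alpha,\qquad R_\alpha\in\mathcal N_{-E_\alpha}.
$$
It follows that $\mathcal L_VN_\beta=R_\beta^\dagger c_\beta+c_\beta^\dagger R_\beta\in\mathcal N_0$. Expanding the exponential in $\mathcal D$ gives $\mathcal L_Ve^{-isY_\alpha}\in\mathcal N_0$. Hence
$$
R(s):=\mathcal L_VB(s)-B'(s)=(\mathcal L_Ve^{-isY_\alpha})c_\alpha+e^{-isY_\alpha}R_\alpha
$$
is a norm-continuous curve in $\mathcal N_{-E_\alpha}$.

**Averaging.** Differentiate $e^{iE_\alpha u}\tau_u^UB(U(t-u))$ with respect to $u$, and use $\mathcal L_0B(s)=-iE_\alpha B(s)$. This gives
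$$
e^{iE_\alpha t}\tau_t^Uc_\alpha-B(Ut)=U\int_0^te^{iE_\alpha u}\,\tau_u^UR(U(t-u))\,du . \tag{13}
$$
On $[-\theta,\theta]$, approximate $R$ within $\varepsilon$ by a step function whose values are finite combinations of monomials with frequencies $\omega\ne-E_\alpha$. This changes (13) by at most $\theta\varepsilon$. For each such monomial $M$ and any interval of length at most $\theta/|U|$, integration by parts yields
$$
\Big\|U\int e^{iE_\alpha u}\tau_u^UM\,du\Big\|\le|U|\,\frac{2\|M\|+\theta\|\mathcal L_VM\|}{|E_\alpha+\omega|}.
$$
The number of these terms is finite and independent of $U$ and $t$. Letting $U\to0$ and then $\varepsilon\to0$ proves Lemma 2. ∎

## C Generic dephasing

The first step is inspired by stochastic stability in spin glasses [19]. Write $\tau_t$ for the evolution under $H_\xi$ and $\mathcal L$ for its generator. Let $B=B(\xi)$ be a uniformly bounded measurable operator with $\Pi B=0$ on $\mathcal E$. We show that
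$$
\mathbb E_\xi\big[1_{\mathcal E}|\rho(\tau_tB)|^2\big]\to0\qquad(t\to\infty). \tag{14}
$$
Theorem 3 follows by taking $B=O-\Pi O$ and $B=\mathcal Ln_0$.

**Step 1: Invariance under conserved rotations.** Let $Q=Q(\xi)$ be measurable, self-adjoint, number-conserving and constant in time on $\mathcal E$. We claim that
$$
\mathbb E_\xi\big[1_{\mathcal E}|\rho(\tau_tB)|^2\big]-\mathbb E_\xi\big[1_{\mathcal E}|\rho(e^{iQ}\tau_t(B)e^{-iQ})|^2\big]\to0 . \tag{15}
$$
Given $\eta>0$, partition $\mathcal E$ into countably many events. On each, $B$ is within $\eta$ of a fixed operator $B_0$, and $Q$ is within $\eta$ of a fixed finite combination $Q_0$ of the $Z_n$.

Adding $Q_0/t$ to $H_\xi$ translates finitely many $\xi_n$ by $O(1/t)$. Translations are continuous in $L^1$. The integral of $|\rho(\tau_tB_0)|^2$ over the event therefore changes by $o(1)$.

On the other hand, $Q$ is conserved, so $H_\xi+Q/t$ evolves $B_0$ in time $t$ into $e^{iQ}\tau_t(B_0)e^{-iQ}$. By Duhamel's formula, replacing $Q$ with $Q_0$ changes the result by at most $2\eta\|B_0\|$. Summing over the events by dominated convergence and letting $\eta\to0$ proves (15).

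**Step 2: Random phases.** Fix $S$, take $Q=\sum_m\phi_mP_m$, and average (15) over independent uniform phases $\phi_m$. The second squared modulus becomes
$$
|\rho(\tau_t\Pi_SB)|^2+\sum_{m\ne m'}|\rho(P_m\tau_t(B)P_{m'})|^2\le\|\Pi_SB\|^2+\|B\|^2\max_m\rho(P_m).
$$
Here we used Bessel's inequality for the orthogonal vectors $P_m\Omega$, where $\Omega$ is the Néel vector. As $S$ grows, $\|\Pi_SB\|\to0$. To obtain (14) by dominated convergence, it remains to show that $\max_m\rho(P_m)\to0$.

**Step 3: No $l$-bit configuration has positive weight.** Suppose that the maximum stays above some $c>0$. By compactness there is an infinite configuration $z$ with $\rho(P_{z|_S})\ge c$ for all $S$. The vectors $P_{z|_S}\Omega$ then converge to a nonzero vector. Its normalized state $\rho_z$ has sharp values of all $\tilde n_j$. Thus $\rho_z=\rho_z\circ\Pi$, and $\rho_z$ is stationary.

This vector can be approximated by local operators applied to $\Omega$, so $\rho_z(\mathcal L_U^2n_x)-\rho(\mathcal L_U^2n_x)\to0$ as $x\to\infty$. The perturbation $H_\xi-H$ belongs to $\mathcal A$, so its commutator with $\mathcal L_Un_x$ also tends to zero. Stationarity gives $\rho_z(\mathcal L\mathcal L_Un_x)=0$, and hence $\rho(\mathcal L_U^2n_x)\to0$. This contradicts (5). ∎
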